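\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=3.0cm,vmargin=3.0cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\doteq}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\LLambda}{\underline{\Lambda}}

\title[Solvability and hypoellipticity of tube structures]{Global solvability and almost global hypoellipticity of tube structures: a short proof}
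\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Ara\'ujo, Ferra, Jahnke and
  Ragognette: in each degree, the differential complex of a complex tube
  structure on $M \times \TT^m$, with $M$ compact, is globally solvable if
  and only if it is almost globally hypoelliptic. We observe that the
  complex commutes with an explicit elliptic operator, and obtain both
  implications from the eigenfunction expansion of that operator.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between solvability and regularity for the
differential complexes of \emph{tube structures}. Although these complexes
are in general not elliptic, each of them commutes with an elliptic
operator. It therefore splits into finite dimensional complexes, on which
linear algebra suffices.

Fix a smooth, compact, connected and oriented manifold $M$ of dimension
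$n$, together with smooth closed $1$-forms $\omega_1, \ldots, \omega_m$ on
$M$, which may be complex. Points of $\Omega \dfn M \times \TT^m$ are
written $(t,x)$, and $\LLambda^q$ stands for the pullback to $\Omega$ of
the bundle of complex $q$-forms on $M$. The tube structure defined by the
forms $\dd x_k - \omega_k$ has as its differential
\begin{equation}
  \label{eq:dprime}
  \dd' \dfn \dd_t + \sum_{k=1}^m \omega_k \wedge \del_{x_k} :
  \cinfty(\Omega; \LLambda^q) \lra \cinfty(\Omega; \LLambda^{q+1}),
\end{equation}
and $\dd' \circ \dd' = 0$ because the $\omega_k$ are closed.

Ara\'ujo, Ferra, Jahnke and Ragognette~\cite[Theorems~2.2 and~4.4]{afjr}
proved that, for every $q$, the map~\eqref{eq:dprime} has closed range if
and only if it is \emph{almost globally hypoelliptic}, meaning that a
smooth form with a distributional $\dd'$-primitive also has a smooth one.
This extends a result of Hounie and Zugliani~\cite[Corollary~7.2]{hz19}
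and responds to~\cite[Open Problem~2]{hz17}. We reprove the equivalence in
the same generality (Theorem~\ref{thm:main}).

In~\cite{afjr} the two implications rest on different tools. To pass from
closed range to regularity, the authors expand currents in partial Fourier
series, which gives a twisted de Rham complex on $M$ for each frequency.
They compare its smooth and distributional cohomologies through two fine
resolutions of a sheaf, deduce that its differential has closed range, and
use this to describe the closure of the range of $\dd'$. For the converse
they invoke the extension to vector bundles
of~\cite[Theorem~3.5]{afr}, a theorem on arbitrary scalar operators that is
proved by functional analysis in quotients of Fr\'echet spaces.

Here both implications come from the single operator~\eqref{eq:A}, and we
quote only textbook facts about self-adjoint elliptic operators. One
implication amounts to taking partial sums of an eigenfunction expansion.
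For the other, we solve the equation in each eigenspace with least norm
and cap the norms of these solutions at $1$. This turns a formal solution
into a distribution, to which the regularity hypothesis applies. No partial
Fourier series, sheaves, Poincar\'e Lemma or abstract closed range
criteria are needed.

Two ideas are taken from earlier work. The use of a commuting elliptic
operator to study global regularity and solvability is due to Greenfield
and Wallach~\cite{gw73}. Ara\'ujo~\cite{araujo19} extended their method to
systems, and proved the equivalence between closed range and almost global
hypoellipticity for matrices of operators that commute with the
Laplace--Beltrami operator; this is the closest antecedent of
Section~\ref{sec:main}. Making a Laplacian elliptic by subtracting the
square of a transversal symmetry is a known device in CR geometry; see
Mendoza~\cite[Section~5]{mendoza}. Our contribution is to notice that this
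device brings every tube complex within reach of the Greenfield--Wallach
method, together with the capping argument, which replaces the lower bounds
on eigenspaces that are customary in that method.

\section{Preliminaries}

\subsection{Global solvability and almost global hypoellipticity}

Let $X$ be a compact Riemannian manifold without boundary and let
$\EE, \FF$ be Hermitian vector bundles over $X$. We write
$\langle \cdot, \cdot \rangle$ and $\| \cdot \|$ for the $L^2$ inner
product and norm. The inner product extends to a pairing that identifies
$\D'(X; \EE)$ with the space of continuous antilinear functionals on the
Fr\'echet space $\cinfty(X; \EE)$, and we give $\D'(X; \EE)$ the weak
topology. A differential operator $P$ from $\EE$ to $\FF$, with formal
adjoint $P^*$, acts continuously on distributions by
$\langle Pu, \phi \rangle = \langle u, P^* \phi \rangle$.

\begin{Def}[\cite{afjr}]
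  The operator $P$ is \emph{globally solvable} when
  $P \, \cinfty(X; \EE)$ is closed in $\cinfty(X; \FF)$. It is
  \emph{almost globally hypoelliptic}, or $\mathrm{(AGH)}$, when to each
  $u \in \D'(X; \EE)$ with $Pu$ smooth there corresponds some
  $v \in \cinfty(X; \EE)$ with $Pv = Pu$.
\end{Def}

\subsection{Eigenfunction expansions}
\label{sec:expansions}

Let $A$ be a formally self-adjoint elliptic differential operator of order
$2$ on $\EE$ such that $\langle Au, u \rangle \geq \|u\|^2$ for all smooth
$u$. Denote by $\sigma(A) \subset [1, \infty)$ its set of eigenvalues and
by $E_\lambda$ its eigenspaces. We use the following classical facts
(see~\cite[Lemma~1.6.3]{gilkey} and~\cite[Chapter~III, \S5]{lm}); the last
one is the elliptic estimate combined with the Sobolev embedding.
\begin{itemize}
\item Each $E_\lambda$ is a finite dimensional space of smooth sections,
  and $L^2(X; \EE)$ is the orthogonal Hilbert sum of the $E_\lambda$.
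\item There is $N \in \Z_+$ such that
  $\sum_{\lambda \in \sigma(A)} \lambda^{-N} < \infty$.
\item The norms $u \mapsto \|A^k u\|$, $k \in \Z_+$, define the topology
  of $\cinfty(X; \EE)$.
\end{itemize}

The \emph{component} $u_\lambda \in E_\lambda$ of $u \in \D'(X; \EE)$ is
defined by requiring that
$\langle u_\lambda, \phi \rangle = \langle u, \phi \rangle$ for all
$\phi \in E_\lambda$. A family $a_\lambda \in E_\lambda$, indexed by
$\lambda \in \sigma(A)$, is \emph{rapidly decreasing} if
$\sup_\lambda \lambda^k \|a_\lambda\| < \infty$ for every $k \in \Z_+$.
The usual rules for Fourier series hold in this setting.

\begin{Lem}
  \label{lem:series}
  Let $a_\lambda \in E_\lambda$ for each $\lambda \in \sigma(A)$.
  \begin{enumerate}
  \item If $(a_\lambda)$ is rapidly decreasing, then $\sum a_\lambda$
    converges in $\cinfty(X; \EE)$.
  \item If $u \in \cinfty(X; \EE)$, then $(u_\lambda)$ is rapidly
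    decreasing and $u = \sum u_\lambda$ in $\cinfty(X; \EE)$.
  \item If $\|a_\lambda\| \leq 1$ for all $\lambda$, then $\sum a_\lambda$
    converges in $\D'(X; \EE)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  In (1) we have
  $\sum \|A^k a_\lambda\| = \sum \lambda^k \|a_\lambda\| < \infty$ for
  every $k$. In (2) we have
  $\lambda^k \|u_\lambda\| = \|(A^k u)_\lambda\| \leq \|A^k u\|$, so the
  series converges in $\cinfty(X; \EE)$ by (1), and its sum in $L^2$ is
  $u$. For (3), every smooth $\phi$ satisfies
  \[
    \sum |\langle a_\lambda, \phi \rangle|
    \leq \sum \|\phi_\lambda\|
    \leq \|A^N \phi\| \sum \lambda^{-N}. \qedhere
  \]
\end{proof}

\section{An elliptic operator commuting with \texorpdfstring{$\dd'$}{d'}}

Choose any Riemannian metric on $M$. It determines a product metric on
$\Omega$ and a Hermitian metric on
$\LLambda \dfn \bigoplus_{q=0}^n \LLambda^q$, both independent of $x$, with
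forms of different degrees orthogonal. Regard $\dd'$ as an operator on
$\LLambda$, let $\delta$ be its formal adjoint, and set
\begin{equation}
  \label{eq:A}
  A \dfn I + \dd' \delta + \delta \dd' - \sum_{k=1}^m \del_{x_k}^2 .
\end{equation}
This operator preserves degrees. Since $\del_{x_k}^* = -\del_{x_k}$, it is
formally self-adjoint and satisfies $\langle Au, u \rangle \geq \|u\|^2$.

\begin{Lem}
  \label{lem:A}
  The operator $A$ is elliptic and commutes with $\dd'$ and $\delta$.
\end{Lem}

\begin{proof}
  At a real covector $(\tau, \xi) \in T_t^* M \times \R^m$, the principal
  symbol of $\dd'$ is $i e_\theta$, where $e_\theta$ is exterior
  multiplication by
  \[
    \theta \dfn \tau + \sum_{k=1}^m \xi_k \omega_k(t) \in \C T_t^* M.
  \]
  We have $e_\theta e_\theta^* + e_\theta^* e_\theta = |\theta|^2 I$, as
  one sees in a unitary basis $\chi_1, \ldots, \chi_n$ of $\C T_t^* M$
  with $\theta = |\theta| \chi_1$. Hence the principal symbol of $A$ is
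  $(|\theta|^2 + |\xi|^2) I$. The scalar factor vanishes only if $\xi = 0$
  and $\theta = 0$, that is, only if $(\tau, \xi) = 0$. So $A$ is elliptic.

  Each $\del_{x_k}$ commutes with $\dd'$, whose coefficients do not depend
  on $x$, while $\dd' \circ \dd' = 0$ gives
  \[
    \dd' (\dd' \delta + \delta \dd')
    = \dd' \delta \dd'
    = (\dd' \delta + \delta \dd') \dd'.
  \]
  Thus $A \dd' = \dd' A$, and taking adjoints yields
  $\delta A = A \delta$.
\end{proof}

From now on we apply Section~\ref{sec:expansions} to this operator. Its
eigenspaces split by degree, $E_\lambda = \bigoplus_q E_\lambda^q$, and the
components of a section of $\LLambda^q$ lie in $E_\lambda^q$. By
Lemma~\ref{lem:A}, both $\dd'$ and $\delta$ map $E_\lambda$ into itself.
Consequently
\begin{equation}
  \label{eq:commute}
  (\dd' u)_\lambda = \dd' u_\lambda,
  \quad \forall u \in \D'(\Omega; \LLambda),
  \ \forall \lambda \in \sigma(A),
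\end{equation}
because
$\langle \dd' u, \phi \rangle
= \langle u, \delta \phi \rangle
= \langle u_\lambda, \delta \phi \rangle
= \langle \dd' u_\lambda, \phi \rangle$
for every $\phi \in E_\lambda$.

\section{Characterization of global solvability}
\label{sec:main}

\begin{Thm}[\cite{afjr}]
  \label{thm:main}
  For each $q \in \{0, \ldots, n-1\}$, the map
  $\dd' : \cinfty(\Omega; \LLambda^q) \to \cinfty(\Omega; \LLambda^{q+1})$
  has closed range if and only if it is $\mathrm{(AGH)}$.
\end{Thm}

\begin{proof}
  $(\Longrightarrow)$: Take $u \in \D'(\Omega; \LLambda^q)$ with
  $f \dfn \dd' u$ smooth. By Lemma~\ref{lem:series}(2)
  and~\eqref{eq:commute},
  \[
    f = \lim_{\nu \to \infty} \sum_{\lambda \leq \nu} f_\lambda
      = \lim_{\nu \to \infty} \dd' \sum_{\lambda \leq \nu} u_\lambda
    \quad \text{in $\cinfty(\Omega; \LLambda^{q+1})$}.
  \]
  The finite sums $\sum_{\lambda \leq \nu} u_\lambda$ are smooth and the
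  range is closed, so $f = \dd' v$ for some
  $v \in \cinfty(\Omega; \LLambda^q)$.

  $(\Longleftarrow)$: Let $f$ belong to the closure of the range. The
  continuous map $g \mapsto g_\lambda$ sends the range into
  $\dd' E_\lambda^q$, by~\eqref{eq:commute}. This space is finite
  dimensional, hence closed, so it contains $f_\lambda$. Let
  $a_\lambda \in E_\lambda^q$ be the solution \emph{of least norm} of
  \[
    \dd' a_\lambda = f_\lambda.
  \]
  It is enough to show that $(a_\lambda)$ is rapidly decreasing, for then
  $\sum a_\lambda$ is a smooth primitive of $f$ by
  Lemma~\ref{lem:series}.

  Put $c_\lambda \dfn 1 / \max \{1, \|a_\lambda\|\}$. Since
  $\|c_\lambda a_\lambda\| \leq 1$, the series
  $w \dfn \sum c_\lambda a_\lambda$ converges in
  $\D'(\Omega; \LLambda^q)$. Since $0 < c_\lambda \leq 1$ and
  $(f_\lambda)$ is rapidly decreasing,
  $\dd' w = \sum c_\lambda f_\lambda$ is smooth. By $\mathrm{(AGH)}$ there
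  is $v \in \cinfty(\Omega; \LLambda^q)$ with $\dd' v = \dd' w$,
  and~\eqref{eq:commute} gives
  $\dd' (v_\lambda / c_\lambda) = f_\lambda$. The minimality of
  $a_\lambda$ now implies
  \[
    \|v_\lambda\| \geq c_\lambda \|a_\lambda\|
    = \min \{1, \|a_\lambda\|\}.
  \]
  As $v$ is smooth, $(v_\lambda)$ is rapidly decreasing. In particular
  $\|v_\lambda\| < 1$ for all but finitely many $\lambda$, and for those
  $\lambda$ the last inequality forces
  $\|a_\lambda\| \leq \|v_\lambda\|$. Hence $(a_\lambda)$ is rapidly
  decreasing too.
\end{proof}

In degree $0$ we recover~\cite[Corollary~4.5]{afjr}. Recall that $\dd'$ is
\emph{globally hypoelliptic} in that degree if every $u \in \D'(\Omega)$
with $\dd' u$ smooth is itself smooth.

\begin{Cor}
  Assume that the constants are the only solutions $u \in \D'(\Omega)$ of
  $\dd' u = 0$. Then global solvability and global hypoellipticity of
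  $\dd' : \cinfty(\Omega) \to \cinfty(\Omega; \LLambda^1)$ are equivalent.
\end{Cor}

\begin{proof}
  Global hypoellipticity implies $\mathrm{(AGH)}$, with $v = u$.
  Conversely, if $\dd' u = \dd' v$ with $v$ smooth, then $u - v$ is
  constant and $u$ is smooth. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{Rem}
  The operator $A$ is built from $\dd'$, and may act differently in
  different degrees. For example, let $M = \TT^1$, $m = 1$ and
  $\omega_1 = i b(t) \dd t$ with $b$ real and non-constant, so that $\dd'$
  is the vector field $L = \del_t + i b(t) \del_x$. It does not commute
  with the flat Laplacian of $\TT^2$. On functions $A$ is
  $A_0 = I + L^* L - \del_x^2$, and on $1$-forms it is
  $A_1 = I + L L^* - \del_x^2$. These differ by $2 i b'(t) \del_x$, but
  the proof only needs $L A_0 = A_1 L$.
\end{Rem}

\end{document}
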